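\documentclass[10pt,british]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}

\newcommand{\LC}{\nabla^g}
\newcommand{\D}{\mathcal D}

\begin{document}

\begin{center}
{\Large\bf Short proofs of the Ivanov--Stanchev theorems on\\[1mm] almost Calabi-Yau with torsion 6-manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
New proofs are given of the two main theorems of Ivanov and Stanchev on almost Calabi-Yau with torsion 6-manifolds. Their criteria for Ricci flatness of a compact space with closed torsion are deduced from the fact that a Dirac operator commutes with its square. Neither the second Bianchi identity nor the variation of Perelman's functional is used. Their characterization of the Riemannian first Bianchi identity is reduced to an elementary inequality at a single point. It is shown in this way that the assumption on the norm of the Nijenhuis tensor can be dropped.
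\end{abstract}

\tableofcontents

\section{Introduction}

A supersymmetric string background carries a metric connection $\nabla$ whose torsion $T$ is a 3-form and which admits a parallel spinor \cite{Str}. In dimension six the spinor amounts to a $\nabla$-parallel $SU(3)$-structure $(g,J,\Psi)$. The almost complex structure $J$ may have non-zero Nijenhuis tensor $N$, and $(M,g,J,\Psi)$ is called an \emph{almost Calabi-Yau with torsion (ACYT)} space.

The curvature of these spaces was studied by Ivanov and Stanchev in \cite{IS1}. The purpose of this note is to simplify the proofs of both of their main results. The first one concerns closed torsion. We write $R$, $Ric$, $Scal$ for the curvatures of $\nabla$, add the superscript $g$ for the Levi-Civita connection, and denote the Lee form by $\theta$.

\begin{thrm}[{\cite[Theorem~1.1]{IS1}}]\label{A}
On a compact ACYT 6-manifold with $dT=0$, any one of the conditions below implies all the others:
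\begin{itemize}
\item[a)] $Ric=0$;
\item[b)] $\|T\|^2$ is constant;
\item[c)] $\nabla\theta=0$;
\item[d)] $Scal=0$;
\item[e)] $Scal^g$ is constant;
\item[f)] $\delta\theta=0$.
\end{itemize}
When they hold, $\delta T=0$, so that $T$ is harmonic.
\end{thrm}

We know of two earlier routes to Theorem~\ref{A}. The one in \cite{IS1} uses the $SU(3)$ structure equations to show that $\|N\|$ is constant. It then combines the contracted second Bianchi identity with torsion, two Bochner-type computations and the strong maximum principle.

The other route first shows that $(g,T)$ is a generalized gradient Ricci soliton, $Ric=-\nabla df$. This comes from the variational theory of Perelman's functional for the generalized Ricci flow \cite{OSW}, \cite[Chapter~6]{GFS}. The second Bianchi identity then yields a scalar equation for $f$ \cite[Proposition~4.33]{GFS}, to which a maximum principle is applied, see \cite[Theorem~1.1]{IS}. The shortest version known to us is that of Kennon and Streets \cite[Theorem~3.5, Proposition~2.8]{KS}, who treat condition b); for f) see also \cite[Corollary~5.3]{FS}.

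We keep the elementary last step of \cite{KS} and replace the soliton theory by one observation. Let $\psi$ be the parallel spinor and $\D$ Bismut's Dirac operator. The lowest eigenspace of $\D^2$ consists of the parallel spinors multiplied by a fixed positive function $e^{-f/2}$. Since $\D$ preserves this eigenspace, $(df+T)\cdot\psi$ is parallel. Its derivative is the soliton equation, and the scalar equation for $f$ is then just the eigenvalue equation (Proposition~\ref{sol}).

The second result concerns the Riemannian first Bianchi identity
\begin{equation}\label{RB}
R(X,Y,Z,V)+R(Y,Z,X,V)+R(Z,X,Y,V)=0.
\end{equation}
For the Strominger-Bismut connection of a Hermitian manifold, Zhao and Zheng \cite{ZZ} proved that \eqref{RB} forces $dT=\nabla T=0$. In the almost complex case one has

\begin{thrm}\label{B}
On an ACYT 6-manifold, compact or not, the next three conditions are equivalent:
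\begin{itemize}
\item[a)] $R(X,Y,Z,V)=R(Z,V,X,Y)$ and $Ric=0$;
\item[b)] $R$ satisfies \eqref{RB};
\item[c)] $\LC T=\nabla T=0$.
\end{itemize}
They imply $dT=\delta T=0$ and $\nabla N=\nabla dF=0$. In particular, $\|N\|$ is constant.
\end{thrm}

This contains \cite[Theorems~1.3 and 1.4]{IS1}, where c) is derived from a) under the additional hypothesis that $\|N\|$ is constant or that $M$ is compact. The proof there shows that $J\theta$ is a Killing field of constant length, obtains $\nabla\theta=0$ from a Bochner formula, and concludes with the $SU(3)$-decomposition of 3-forms. Here we apply a single trace identity, Lemma~\ref{trace}, to two different 2-forms and finish with $2|xy|\le x^2+y^2$.

Apart from textbook linear algebra and spin geometry, including the classical Lichnerowicz formula \cite{LM}, we use one fact without proof. For a smooth real function $S$ on a compact connected Riemannian manifold, the lowest eigenvalue of $4\Delta+S$ has a smooth positive eigenfunction.

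\begin{conv}
Manifolds are connected and have no boundary. Components refer to an orthonormal frame $\{e_i\}$, vectors are identified with 1-forms, and we sum over repeated indices. The Laplacian on functions is $\Delta=\delta d$.
\end{conv}

\section{Preliminaries}

The formulas of this section are known. We include their derivations to fix the signs and to keep the note self-contained.

\subsection{Curvature of a metric connection with torsion 3-form}

Let $T$ be a 3-form on a Riemannian manifold and let $\nabla=\LC+\frac12T$ be the metric connection with torsion $T$. Put $T_i=e_i\lrcorner T$, $T^2_{ij}=T_{iab}T_{jab}$, $\|T\|^2=T_{abc}T_{abc}$ and
\begin{equation}\label{sigma}
\sigma^T=\tfrac12T_s\wedge T_s,\qquad \sigma^T_{ijkl}=T_{ijs}T_{kls}+T_{iks}T_{ljs}+T_{ils}T_{jks}.
\end{equation}
Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, $R_{ijkl}=g(R(e_i,e_j)e_k,e_l)$ and $Ric_{jk}=R_{ijki}$. Substituting $\nabla=\LC+\frac12T$ in the definitions gives (cf. \cite{FI})
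\begin{gather}
\LC_iT_{jkl}=\nabla_iT_{jkl}+\tfrac12\sigma^T_{ijkl},\label{nT}\\
R_{ijkl}=R^g_{ijkl}+\tfrac12\big(\LC_iT_{jkl}-\LC_jT_{ikl}\big)+\tfrac14\big(T_{ijs}T_{kls}-\sigma^T_{ijkl}\big).\label{curv}
\end{gather}
The traces of \eqref{curv} are
\begin{equation}\label{ric}
Ric=Ric^g-\tfrac12\delta T-\tfrac14T^2,\qquad Scal=Scal^g-\tfrac14\|T\|^2.
\end{equation}
Define $B_{ijkl}=R_{ijkl}+R_{iklj}+R_{iljk}$. The cyclic sum of \eqref{curv} over $j,k,l$ reads
\begin{equation}\label{bi}
B=\LC T+\tfrac12dT-\tfrac12\sigma^T=\nabla T+\tfrac12dT.
\end{equation}

For the K\"ahler form, the next identity goes back to \cite[(3.16)]{IP} and \cite[Theorem~10.5]{FI}.

\begin{lemma}\label{trace}
If a 2-form $\beta$ satisfies $\nabla\beta=0$ and $R_{ijab}\beta_{ab}=0$, then
\[
B_{ijab}\beta_{ab}=2Ric_{is}\beta_{sj}.
\]
\end{lemma}
\begin{proof}
The first summand of $B$ contributes zero and the other two contribute equally. Being parallel, $\beta$ commutes with each $R(e_i,e_a)$. Hence
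\[
B_{ijab}\beta_{ab}=2\beta_{ab}R_{iabj}=2R_{iaas}\beta_{sj}=2Ric_{is}\beta_{sj}.\qedhere
\]
\end{proof}

\subsection{The torsion connection on spinors}

Suppose that $M$ is spin. Forms act on spinors by Clifford multiplication, with $X\cdot X=-\|X\|^2$, and $\nabla$ lifts to $\nabla_i=\LC_i+\frac14T_i$. Let $D^g$ be the Riemannian Dirac operator. Since $e_i\cdot T_i=3T$, we may define
\begin{equation}\label{dirac}
\D=D^g+\tfrac14T=e_i\cdot\nabla_i-\tfrac12T.
\end{equation}
Part a) below is due to Bismut \cite{Bis} (see also \cite{AF1}), and part b) to Friedrich and Ivanov \cite[Section~3]{FI}.

\begin{lemma}\label{spin}
Let $dT=0$ and put $S=Scal^g-\frac1{12}\|T\|^2=Scal+\frac16\|T\|^2$.
\begin{itemize}
\item[a)] $\D^2=\nabla^*\nabla+\frac14S$.
\item[b)] If $\nabla\psi=0$, then $(\nabla_iT)\cdot\psi=Ric_{ij}\,e_j\cdot\psi$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $e_i\cdot T+T\cdot e_i=-2T_i$ and $e_i\cdot\LC_iT=dT+\delta T=\delta T$. Expanding both operators and using the Lichnerowicz formula $(D^g)^2=(\LC)^*\LC+\frac14Scal^g$, we get
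\begin{align*}
\D^2&=(\LC)^*\LC+\tfrac14\delta T-\tfrac12T_i\cdot\LC_i+\tfrac1{16}T\cdot T+\tfrac14Scal^g,\\
\nabla^*\nabla&=(\LC)^*\LC+\tfrac14\delta T-\tfrac12T_i\cdot\LC_i-\tfrac1{16}T_i\cdot T_i.
\end{align*}
Multiplying out monomials gives $T\cdot T=\frac16\|T\|^2-2\sigma^T$ and $T_i\cdot T_i=-\frac12\|T\|^2+2\sigma^T$. This proves a).

A parallel spinor satisfies $R_{ijab}\,e_a\cdot e_b\cdot\psi=0$. Multiply by $e_j$ and separate the terms of degree three and one:
\[
0=R_{ijab}\,e_j\cdot e_a\cdot e_b\cdot\psi=2\big(B(e_i,\cdot,\cdot,\cdot)-Ric_{ij}\,e_j\big)\cdot\psi.
\]
Now b) follows from \eqref{bi}.
\end{proof}

\subsection{The torsion connection of an ACYT 6-manifold}

Let $(M,g,J,\Psi)$ be an ACYT 6-manifold, with K\"ahler form $F=g(\cdot,J\cdot)$ and Lee form $\theta=\delta F\circ J$. Writing $\delta$, $d$ and the Lie bracket in terms of $\nabla$ and $T$, and using $\nabla J=0$, one finds
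\begin{equation}\label{alg}
\begin{split}
\theta_j&=\tfrac12T_{sab}F_{ab}F_{sj},\\
dF(X,Y,Z)&=T(JX,Y,Z)+T(X,JY,Z)+T(X,Y,JZ),\\
N(X,Y,Z)&=T(X,Y,Z)-T(JX,JY,Z)\\
&\qquad-T(JX,Y,JZ)-T(X,JY,JZ).
\end{split}
\end{equation}
The curvature of $\nabla$ takes values in $su(3)$, so $R_{ijab}F_{ab}=0$. By Lemma~\ref{trace},
\begin{equation}\label{BF}
B_{ijab}F_{ab}=2Ric_{is}F_{sj}.
\end{equation}
Finally, $SU(3)\subset SO(6)$ lifts to the stabilizer of a unit spinor in $Spin(6)=SU(4)$. Therefore $M$ is spin and carries a $\nabla$-parallel unit spinor.

\section{Ricci flat torsion connections in dimension 6}

No almost complex structure is needed in this section. A 2-form $A$, regarded as an element of $so(6)$, acts on forms as the derivation $A_*H=(e_i\lrcorner A)\wedge(e_i\lrcorner H)$.

\begin{lemma}\label{orth}
Let $A$ be a 2-form and $H$ a 3-form on $\mathbb R^6$. If $A_*H=0$, then $A$ is orthogonal to the 2-form $*\sigma^H$.
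\end{lemma}
\begin{proof}
The 7-form $A\wedge H\wedge H_i$ is zero. Contracting it with $e_i$ and summing over $i$ gives $0=(A_*H)\wedge H+2A\wedge\sigma^H$. Hence $A\wedge\sigma^H=0$.
\end{proof}

In the next proof, the passage from $T$ to $\frac13T$ is taken from \cite{AF2} and \cite[Proposition~A.1]{AFer} (see also \cite[Theorem~1.2]{IS}). The 2-form $*\sigma^H$ was used in \cite{AFF} to study parallel torsion in dimension six.

\begin{prop}\label{six}
Let $\nabla$ be a metric connection with torsion 3-form $T$ on a Riemannian 6-manifold. If $B=0$ and $Ric=0$, then $\LC T=\nabla T=0$.
\end{prop}
\begin{proof}
By \eqref{bi}, $\LC T=\frac12(\sigma^T-dT)$ is a 4-form. Hence $\delta T=0$ and $dT=4\LC T$, so that
\begin{equation}\label{kill}
\LC T=\tfrac16\sigma^T.
\end{equation}
Let $\nabla'$ be the metric connection with torsion $H=\frac13T$, and mark its curvature tensors with a prime. Equation \eqref{kill} says that $\LC H=\frac12\sigma^H$, whence $dH=2\sigma^H$. Also $Ric^g=\frac14T^2=\frac94H^2$ by \eqref{ric}. So \eqref{nT}, \eqref{bi} and \eqref{ric}, applied to $\nabla'$, give
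\[
\nabla'H=0,\qquad B'=\sigma^H,\qquad Ric'=2H^2.
\]
Choose a local orientation and put $\omega=*\sigma^H$. This 2-form is $\nabla'$-parallel. Each $R'(X,Y)$ annihilates the parallel form $H$, and is therefore orthogonal to $\omega$ by Lemma~\ref{orth}. Thus Lemma~\ref{trace} applies to $\nabla'$ and $\omega$:
\begin{equation}\label{key}
\sigma^H_{ijab}\,\omega_{ab}=4H^2_{is}\,\omega_{sj}.
\end{equation}
At a given point take an oriented orthonormal basis in which
\[
\omega=x\,e_{12}+y\,e_{34}+z\,e_{56},\qquad \sigma^H=x\,e_{3456}+y\,e_{1256}+z\,e_{1234},
\]
with $|x|\ge|y|,|z|$. The components $(i,j)=(1,2)$ and $(2,1)$ of \eqref{key} are
\begin{equation}\label{xyz}
yz=xH^2_{11}=xH^2_{22}.
\end{equation}
Only $s=1,2$ contribute to the expression \eqref{sigma} for $x=\sigma^H_{3456}$. Bounding each product by half the sum of the squares of its factors, we obtain
\[
|x|=\Big|\sum_{s=1}^2\big(H_{34s}H_{56s}+H_{35s}H_{64s}+H_{36s}H_{45s}\big)\Big|\le\tfrac14\big(H^2_{11}+H^2_{22}\big).
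\]
Multiply by $|x|$ and use \eqref{xyz} to get $x^2\le\frac12|yz|\le\frac12x^2$. Hence $x=y=z=0$, that is, $\sigma^T=0$. The claim follows from \eqref{kill} and \eqref{nT}.
\end{proof}

\begin{rmrk}
Proposition~\ref{six} fails in dimension seven, since the flat Cartan-Schouten connections on $S^7$ have non-parallel torsion \cite{AF2}.
\end{rmrk}

\section{Proof of Theorem~\ref{B}}

Recall that a 4-tensor which is skew in each pair of arguments and satisfies \eqref{RB} is symmetric under exchange of the pairs. The condition $B=0$ is \eqref{RB} for the tensor obtained from $R$ by this exchange. So b) is equivalent to $B=0$, and it implies pair symmetry.

If b) holds, then $Ric=0$ by \eqref{BF}. This gives a), and Proposition~\ref{six} gives c).

If a) holds, then $B$ is a 4-form by pair symmetry, and $B_{ijab}F_{ab}=0$ by \eqref{BF}. Thus $B$ is orthogonal to $F\wedge\Lambda^2$. In dimension six $F\wedge\Lambda^2=\Lambda^4$ (the Lefschetz isomorphism of linear algebra), so $B=0$ and b) holds.

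If c) holds, then $dT=\delta T=0$, and \eqref{bi} gives $B=0$, which is b). Moreover, $\nabla N=\nabla dF=0$ by \eqref{alg}. \qed

\section{Closed torsion and generalized Ricci solitons}

The equations in the next proposition are known for ACYT 6-manifolds \cite[Theorem~6.5]{IS1}, \cite[Proposition~4.33]{GFS}, and for other holonomy groups (see \cite{KS}). Two ideas in the proof also have precedents. For $T=0$, the comparison of $(D^g)^2$ with Perelman's operator $4\Delta+Scal^g$ is well known, see e.g. \cite{BO}. Differentiating a spinor equation of dilatino type to obtain a Ricci equation is standard in supergravity, see \cite{GF,BCFM}. What we add is that on a compact manifold such an equation results from $\D\D^2=\D^2\D$.

\begin{prop}\label{sol}
Let $T$ be a closed 3-form on a compact Riemannian spin manifold, and let $\psi\neq0$ be a $\nabla$-parallel spinor. Then there are a smooth function $f$ and a constant $\lambda$ such that
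\begin{equation}\label{soliton}
Ric=-\nabla df,\qquad Scal=\Delta f,\qquad \tfrac16\|T\|^2=\lambda+\Delta f+\|df\|^2.
\end{equation}
\end{prop}
\begin{proof}
Let $u=e^{-f/2}$ be a positive eigenfunction, $4\Delta u+Su=\lambda u$. By Lemma~\ref{spin}~a), every spinor field $\chi$ satisfies
\[
\big(\D^2-\tfrac\lambda4\big)(u\chi)=u\,\nabla^*\nabla\chi-2\nabla_{du}\chi=u^{-1}\nabla^*(u^2\nabla\chi).
\]
The $L^2$-product of the right-hand side with $u\chi$ is $\int_Mu^2\|\nabla\chi\|^2$. Therefore
\[
\ker\big(\D^2-\tfrac\lambda4\big)=\{u\chi:\ \nabla\chi=0\}.
\]
This space contains $u\psi$ and is preserved by $\D$. By \eqref{dirac},
\[
\D(u\psi)=du\cdot\psi-\tfrac12u\,T\cdot\psi=-\tfrac12u\,(df+T)\cdot\psi,
\]
so $(df+T)\cdot\psi$ is parallel. In view of Lemma~\ref{spin}~b), this means that
\[
(\nabla_i\nabla_jf+Ric_{ij})\,e_j\cdot\psi=0.
\]
The spinor $\psi$ has no zeros, and Clifford multiplication by a non-zero real vector is invertible. Hence $Ric=-\nabla df$. Since $T$ is skew, the trace of this equation is $Scal=\Delta f$. Finally, the eigenvalue equation divided by $u$ is
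\[
\lambda=-2\Delta f-\|df\|^2+Scal+\tfrac16\|T\|^2,
\]
which gives the last equation in \eqref{soliton}.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}

Since $dT=0$, we have $B=\nabla T$ by \eqref{bi}. Then \eqref{alg} and \eqref{BF} yield
\[
\nabla_i\theta_j=\tfrac12B_{isab}F_{ab}F_{sj}=Ric_{ip}F_{ps}F_{sj}=-Ric_{ij},\qquad \delta\theta=Scal.
\]
So a) is equivalent to c), and d) is equivalent to f). Clearly a) implies d).

Take $f$ from Proposition~\ref{sol}. By \eqref{ric} and \eqref{soliton},
\begin{equation}\label{scalg}
Scal^g=\tfrac32\lambda+\tfrac52\big(\Delta f+\tfrac35\|df\|^2\big).
\end{equation}
If $f$ is constant, then a), b), d) and e) follow from \eqref{soliton} and \eqref{scalg}.

Conversely, by the same equations, each of d), b), e) gives
\[
\Delta f+k\|df\|^2=c
\]
for a constant $c$, with $k=0,\,1,\,\frac35$ respectively. At a maximum of $f$ we find $c\ge0$, and at a minimum $c\le0$. Thus $c=0$. For $k=0$ the function $f$ is harmonic, and for $k>0$ integration gives $\int_M\|df\|^2=0$. In both cases $f$ is constant.

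Hence the six conditions are equivalent. When they hold, the skew-symmetric part of the first equation in \eqref{ric} gives $\delta T=0$. \qed

\end{document}
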